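\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bfm}{{\bf m}}

\begin{document}

\begin{center}
{\Large \bf Classification of Janus ABJM Models\\[2mm] with General Mass Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{abstract}
We study the ABJM theory deformed by a general traceless fermion mass matrix that depends on all three coordinates. We prove that a non-constant mass preserves at most six Poincar\'e supercharges and never exactly five, and that the models with at least three supercharges form ten families. The half-BPS models are a non-commuting ${\cal N}=(4,2)$ extension of the known Janus model and an ${\cal N}=(6,0)$ family governed by the Euler top equations. The other families include ${\cal N}=(3,1)$, helical and holomorphic masses.
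\end{abstract}

\tableofcontents

\section{Introduction}

The low energy dynamics of M2-branes on $\CC^4/\mathbb{Z}_k$ is governed by the ABJM theory \cite{ABJM}, which has twelve manifest Poincar\'e supercharges. All twelve survive in the mass-deformed (mABJM) theory \cite{HLLLP,GRVV}, whose fermion mass matrix is $m\,{\rm diag}(1,1,-1,-1)$. Constant mass matrices with less supersymmetry were studied in \cite{KKT}.

A coupling can also vary in spacetime without breaking all supersymmetry, as in the Janus deformations of ${\cal N}=4$ super Yang-Mills theory \cite{DEG,GW}. Kim and Kwon \cite{KK} showed that the mABJM theory keeps six supercharges when $m$ is any function of one spatial or one lightcone coordinate. Diagonal mass matrices depending on one spatial coordinate, with four and two supercharges, were found in \cite{KKKK}. Gravity duals are known for spatial profiles \cite{GR,AGRR}, and have recently been given for the profile $m\propto1/w$ \cite{Dulac} and for lightcone profiles \cite{HSK}. All of these models start from a diagonal ansatz in a single variable.

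Anderson and Roberts \cite{AR} treated position-dependent sources in ${\cal N}=2$ theories as background multiplets. By imposing projectors on the spinor they found real masses that depend on a spatial and a null coordinate, and holomorphic superpotential couplings. They left theories with more supersymmetry as an open problem. For the ABJM theory, to our knowledge, neither the possible amounts of supersymmetry nor the full list of half-BPS masses has been determined.

In this work, we assume no ansatz for the mass matrix and no projector on the spinors. We find every non-constant mass that preserves at least three supercharges, that is, every model that is at least $1/4$-BPS. There are ten families, listed in Table \ref{tab}. The spatial and lightcone models of \cite{KK} and the four-supercharge model of \cite{KKKK} are special members of three of them. The classification also shows that two-dimensional supersymmetry of type $(3,3)$, $(5,1)$, $(4,1)$, $(3,2)$ or $(5,0)$ is never the full supersymmetry of such a model. As in \cite{KK,KKKK}, we consider the classical action in flat space, without background gauge fields, and count the supersymmetries with constant parameters.

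The rest of the paper has three parts. Section 2 reduces the invariance of the action to equations for two-forms on $\R^6$ and solves them for one supercharge. Section 3 contains the classification, and section 4 gives a summary and open problems. The matrix identities that we need are derived in Appendix \ref{app}.

\section{Janus mABJM Models with a General Mass Matrix}

We first derive the supersymmetry condition and then solve it for a single supercharge. The coordinates are $x^\mu=(t,w_1,w_2)$, and the conventions are those of \cite{KK}.

\subsection{Supersymmetry of the deformed ABJM theory}

The ABJM Lagrangian ${\cal L}_{\rm ABJM}={\cal L}_0+{\cal L}_{\rm CS}-V_{\rm ferm}-V_{\rm bos}$ consists of the kinetic, Chern-Simons, Yukawa and sextic terms. Up to a total derivative it is invariant under $\delta=\delta_1+\delta_2+\delta_A$ \cite{ABJM,HLLLP,KK}. Here
\begin{align}
{\cal L}_0&={\rm tr}\big(-D_\mu Y_A^\dagger D^\mu Y^A+i\psi^{\dagger A}\gamma^\mu D_\mu\psi_A\big),\nn\\
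\delta_1Y^A&=i\omega^{AB}\psi_B,\qquad
\delta_1Y_A^\dagger=i\psi^{\dagger B}\omega_{AB},\qquad
\delta_1\psi_A=\gamma^\mu\omega_{AB}D_\mu Y^B ,
\end{align}
$\delta_2$ is the part of the fermion variation that is cubic in the scalars, and $\delta_A$ acts only on the gauge fields.

Let $M(x)$ and $\bar\mu(x)$ be smooth Hermitian $4\times4$ matrices on $\R^{1,2}$, or on a convex open region of it, with ${\rm tr}\,M=0$. We consider ${\cal L}={\cal L}_{\rm ABJM}-\hat V_{\rm ferm}-\hat V_{\rm flux}-\hat V_{\rm mass}$ with
\begin{align}
\hat V_{\rm ferm}&=iM_A^{~B}\,{\rm tr}\,\psi^{\dagger A}\psi_B,\qquad
\hat V_{\rm mass}=\bar\mu_A^{~B}\,{\rm tr}\,Y_B^\dagger Y^A,\nn\\
\hat V_{\rm flux}&=-\frac{4\pi}{k}M_B^{~D}\,{\rm tr}\big(Y_C^\dagger Y^CY_D^\dagger Y^B-Y^CY_C^\dagger Y^BY_D^\dagger\big),
\end{align}
and the transformation $\delta+\delta_J$, where $\delta_J\psi_A=M_A^{~B}\omega_{BC}Y^C$ and $\delta_J$ annihilates the bosons. This is the class of deformations set up in \cite{KKKK}.

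The terms with three scalars in the variation of ${\cal L}$ cancel because
\begin{align}\label{cubic}
\delta_JV_{\rm ferm}+\delta_2\hat V_{\rm ferm}+\delta_1\hat V_{\rm flux}=0
\end{align}
for every traceless $M$ and every $\omega$; see (2.9) and (2.12) of \cite{KKKK}. This identity also follows from the mABJM theory \cite{HLLLP,GRVV}. It is linear in $M$, $SU(4)$ covariant and true for ${\rm diag}(1,1,-1,-1)$, and the adjoint representation is irreducible. It contains no derivatives, so $M$ may depend on $x$.

The terms $i\psi^\dagger M\gamma^\mu\omega D_\mu Y$ cancel between $\delta_J{\cal L}_0$ and $\delta_1\hat V_{\rm ferm}$. Up to a total derivative, what remains is $i\,{\rm tr}(\psi^{\dagger A}E_{AB}Y^B)+{\rm h.c.}$, and the action is invariant if and only if
\begin{align}\label{master}
E\equiv\gamma^\mu(\partial_\mu M)\,\omega-M^2\omega+\omega\,\bar\mu^T=0 .
\end{align}
We denote by $\cS$ the space of constant solutions $\omega$ of \eqref{master} and call $n=\dim_\R\cS$ the number of supercharges.

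It is useful to write \eqref{master} in $SO(6)$ form. Let $e_1,\dots,e_6$ be an orthonormal basis of $\R^6$. We write $e_{IJ}=e_I\wedge e_J$, and $\spn{123}$ for the span of $e_1,e_2,e_3$, and so on. For a two-form $X$ we set $\iota_\xi X=\xi_IX_{IJ}e_J$, $\iota_I=\iota_{e_I}$ and $X(\xi,\eta)=\xi_IX_{IJ}\eta_J$. Appendix \ref{app} identifies traceless Hermitian matrices with two-forms, in such a way that ${\rm diag}(1,1,-1,-1)=-e_{56}$ and
\begin{align}\label{H}
M^2=|M|^2+H,\qquad |M|^2=\tfrac14{\rm tr}\,M^2,\qquad H=*(M\wedge M).
\end{align}

Let $\chi_\pm=(1,\pm1)^T/\sqrt2$ be the eigenspinors of $\gamma^1$. A supercharge is then a real $2\times6$ matrix, $\omega=\chi_+\xi+\chi_-\eta$ with $\xi,\eta\in\R^6$. We use the coordinates
\begin{align}
w=w_1,\qquad u=\tfrac12(w_2-t),\qquad v=\tfrac12(w_2+t),
\end{align}
and a prime denotes $\partial_w$. From $\gamma^\mu=(i\sigma^2,\sigma^1,\sigma^3)$ we have
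\begin{align}
\gamma^\mu\partial_\mu(F\chi_+)=F'\chi_++\partial_vF\,\chi_-,\qquad
\gamma^\mu\partial_\mu(F\chi_-)=\partial_uF\,\chi_+-F'\chi_- .
\end{align}
We split $\bar\mu=\bar\mu_0+\nu$ with $\nu$ traceless and define
\begin{align}
P=H-\nu,\qquad Q=H+\nu .
\end{align}
By \eqref{act}, for $\omega\ne0$ the condition \eqref{master} is equivalent to $\bar\mu_0=|M|^2$ together with
\begin{align}
\iota_\xi(M'-P)+\iota_\eta\partial_uM&=0,\label{E1}\\
(M'-Q)\wedge\xi+\partial_uM\wedge\eta&=0,\label{E2}\\
\iota_\eta(M'+P)-\iota_\xi\partial_vM&=0,\label{E3}\\
(M'+Q)\wedge\eta-\partial_vM\wedge\xi&=0.\label{E4}
\end{align}
A model is therefore specified by the pair $(M,\nu)$. We will often use two elementary facts. A two-form with $\iota_\xi X=0$ and $X\wedge\xi=0$ for some $\xi\neq0$ vanishes. So does a two-form with $X\wedge\xi=0$ for three independent vectors $\xi$.

\subsection{Deformations preserving one supercharge}

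The Lorentz group acts on the pair $(\xi,\eta)$ as $SL(2,\R)$. We call $\omega$ null if it has rank one and timelike if it has rank two, after the translation to which it squares. This is the usual division of supersymmetric Lorentzian backgrounds; see for example \cite{HTZ}.

\subsubsection{Null models with $M=M(w,u)$}

We may take $\eta=0$. Equations \eqref{E3} and \eqref{E4} give $\partial_vM=0$, and the other two become
\begin{align}\label{null}
\iota_\xi(X+\nu)=0,\qquad (X-\nu)\wedge\xi=0,\qquad X\equiv M'-H .
\end{align}
For a unit vector $\xi$ they have the unique solution $\nu=X-2\,\xi\wedge\iota_\xi X$. Thus all fifteen masses can be arbitrary functions of $w$ and $u$.

\subsubsection{Timelike models}

After rescaling $\omega$, we may take $\xi=e_1$ and $\eta=e_2$. We decompose each two-form as $X=X_{12}e_{12}+e_1\wedge X_1+e_2\wedge X_2+X_\perp$, where $X_1,X_2\in\spn{3456}$ and $X_\perp\in\Lambda^2\spn{3456}$. The $X_{12}$ and $X_\perp$ components of \eqref{E1}--\eqref{E4} read
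\begin{align}\label{tl1}
\partial_\mu M_{12}=0,\qquad\partial_\mu M_\perp=0,\qquad \nu_{12}=H_{12},\qquad\nu_\perp=-H_\perp ,
\end{align}
and the remaining components are
\begin{align}
P_1&=M_1'+\partial_uM_2,& P_2&=-M_2'+\partial_vM_1,\nn\\
Q_1&=-M_1'-\partial_vM_2,& Q_2&=M_2'-\partial_uM_1 .
\end{align}
From \eqref{H} we have $H_1=-LM_2$ and $H_2=LM_1$, with the constant matrix $L_{ab}=\epsilon_{abcd}M_{cd}$ acting on $\spn{3456}$. Hence $P+Q=2H$ is equivalent to $\partial_tM_i=LM_i$, and the general solution is
\begin{align}\label{tl2}
M_i=e^{tL}F_i(w_1,w_2),\qquad
\nu_1=-\partial_1M_1-\partial_2M_2,\qquad \nu_2=\partial_1M_2-\partial_2M_1 ,
\end{align}
with arbitrary vectors $F_1,F_2\in\spn{3456}$. In ${\cal N}=2$ language, the constant components are real masses and $M_1,M_2$ are superpotential masses.

\section{Janus Models with Three or More Supercharges}

From now on $M$ is not constant and $n\ge3$. We first show that $\cS$ has one of four forms and then solve \eqref{E1}--\eqref{E4} for each. A model has ${\cal N}=(p,q)$ supersymmetry if $\cS=\chi_+V_+\oplus\chi_-V_-$ with subspaces $V_\pm\subset\R^6$ of dimensions $p$ and $q$. A spatial rotation by $\pi$ exchanges $p$ and $q$. In this notation the two ``${\cal N}=3$'' models of \cite{KK} have ${\cal N}=(4,2)$ and $(6,0)$.

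\subsection{General constraints}

Let $\cD\neq0$ be the span of the two-forms $\partial_\mu M(x)$ for all $\mu$ and $x$. We need three observations.

\begin{itemize}
\item[(i)] For $X\in\cD$ and $\omega\in\cS$,
\begin{align}\label{key}
X\wedge\xi\wedge\eta=0,\qquad X(\xi,\eta)=0 .
\end{align}
This is trivial for null $\omega$. For timelike $\omega$ it is the first half of \eqref{tl1}.

\item[(ii)] A null supercharge makes $M$ invariant along the null direction defined by its spinor. Since $M$ is not constant, $\cS$ cannot meet $\chi\otimes\R^6$ nontrivially for every spinor $\chi$. In particular, $\cS$ contains no subspace $\R^2\otimes\xi$. Also, since $n\ge3$, the vectors $\xi,\eta$ of its elements cannot all lie in one two-plane.

\item[(iii)] A real vector space of real or complex matrices of rank at most one has a common left factor or a common right factor. Indeed, a sum of two rank-one matrices has rank two unless their left or their right factors are parallel. If two elements have non-parallel left factors, they share a right factor. Every other element then shares it too, because its left factor differs from at least one of the two.
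\end{itemize}

If all elements of $\cS$ are null, (ii) and (iii) give $\cS=\chi_+V$ in a suitable frame. We call this case chiral. Otherwise the timelike elements are dense in $\cS$, and each defines a plane $\Pi_\omega={\rm span}(\xi,\eta)$. Let $U\subset\R^6$ be the sum of these planes. There are three non-chiral cases:
\begin{itemize}
\item[A.] The planes have no nonzero vector in common, and $\dim U\ge5$.
\item[B.] The planes have no nonzero vector in common, and $\dim U\le4$.
\item[C.] The planes have a nonzero vector in common.
\end{itemize}

\subsection{Chiral models with ${\cal N}=(6,0)$, $(4,0)$ and $(3,0)$}

Here $M=M(w,u)$, and \eqref{null} holds for all $\xi\in V$. Since $\dim V\ge3$, it is equivalent to
\begin{align}\label{chiral}
\nu=M'-H\in\Lambda^2V^\perp .
\end{align}
For $\dim V=3$ and $4$, the three components of $M$ in $\Lambda^2V^\perp$, or the single one, are free functions of $(w,u)$. The other components obey an ordinary differential equation in $w$, with initial data depending arbitrarily on $u$. For $\dim V=5$ we have $\Lambda^2V^\perp=0$, so the sixth supercharge is preserved as well.

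The $(6,0)$ equation $M'=H$ can be integrated. At fixed $u$, rotate the initial value to the form $M=m_1e_{12}+m_2e_{34}+m_3e_{56}$. The equation preserves this form and reduces to the Euler top equations
\begin{align}\label{euler}
m_1'=2m_2m_3,\qquad m_2'=2m_3m_1,\qquad m_3'=2m_1m_2 .
\end{align}
The differences $m_i^2-m_j^2$ are conserved. Up to permutations and pairs of sign changes, the generic solution is given by Jacobi elliptic functions,
\begin{align}
(m_1,m_2,m_3)=-\frac\kappa2\,({\rm cs},{\rm ds},{\rm ns})\big(\kappa(w-w_0)\big).
\end{align}
The rotation, $\kappa$, $w_0$ and the elliptic modulus may all depend on $u$. A limiting case is $M=-{\rm diag}(3,-1,-1,-1)/(2w)$ with $\bar\mu=3/(4w^2)$.

Every solution with $H\neq0$ is singular at a finite value of $w$. To see this, put $s=m_1m_2m_3$. By the arithmetic-geometric mean inequality,
\begin{align}
s'=2\sum_{i<j}m_i^2m_j^2\ \ge\ 6|s|^{4/3}.
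\end{align}
If $H\ne0$ at some point, then $s'>0$ there, so $s\neq0$ at nearby points. The inequality then forces $|s|$ to diverge within a finite distance on one side. The $(6,0)$ models that are smooth on all of $\R^{1,2}$ are therefore exactly
\begin{align}\label{lightcone}
M=M(u),\qquad M^2\propto\mathbb{I}_4,\qquad\bar\mu=M^2 .
\end{align}
They contain nine arbitrary functions, namely the size of the decomposable two-form $M(u)$ and the orientation of its plane.

The $(4,0)$ family has smooth members that do depend on $w$. For example, one can take $m_3(w,u)$ arbitrary and $m_1\pm m_2=c_\pm(u)\exp(\pm2\int m_3\,dw)$.

\subsection{${\cal N}=(4,2)$ models}

Consider case A and take a nonzero $X\in\cD$. For timelike $\omega$, the first equation of \eqref{key} says that
\begin{align}\label{Xform}
X=\xi\wedge\alpha+\eta\wedge\beta
\end{align}
for some vectors $\alpha,\beta$. If $X$ had rank four, every $\Pi_\omega$ would lie in its four-dimensional support, contrary to $\dim U\ge5$. So $X$ has rank two, and we may take $X\propto e_{56}$.

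Now \eqref{key} states that the projections of $\omega$ to $\spn{1234}$ and to $\spn{56}$ both have rank at most one. A common right factor of either projection would lie in every $\Pi_\omega$. By (iii), each projection therefore has a common spinor. The two spinors are independent because timelike elements exist. In a suitable frame, $\xi$ thus ranges over a subspace $V\subset\spn{1234}$ with $\dim V\ge3$, and $\eta$ ranges over $\spn{56}$. Up to scale, $\eta$ is the only combination of $\xi$ and $\eta$ whose range is two-dimensional. The plane of $X$ is therefore fixed by $\cS$, and $\cD=\R e_{56}$.

We can now solve the equations. Since $\partial_uM\wedge\eta=0$, \eqref{E2} gives $Q=M'$, and then \eqref{E4} gives $\partial_vM=0$. Equation \eqref{E3} becomes $\iota_\eta H=0$, so $H\in\Lambda^2\spn{1234}$. Equation \eqref{E1} becomes $2\iota_\xi H=\iota_\eta\partial_uM$, whose two sides lie in orthogonal subspaces. Hence $\partial_uM=0$, and $H=0$ because $\dim V\geq 3$.

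Thus $M=f(w)e_{56}+M_0$, with $f$ non-constant and $M_0$ a constant form with no $e_{56}$ component. The condition $M\wedge M=0$ requires $e_{56}\wedge M_0=0$ and $M_0\wedge M_0=0$. After an $SO(4)\times SO(2)$ rotation,
\begin{align}\label{42}
M=f(w)\,e_{56}+c\,e_{45},\qquad\nu=M',\qquad\cS=\chi_+\spn{1234}\oplus\chi_-\spn{56}.
\end{align}

For $c=0$ this is the spatial model of \cite{KK}, with $f=-m$. For $c\ne0$ the matrices $M(w)$ do not commute with one another, and their eigenvalues $\pm\sqrt{f^2+c^2}$ never vanish. The scalar fluctuations around $Y^A=0$ are governed by $-\partial_w^2+f^2\pm f'+c^2$. If $f$ has nonzero limits of opposite signs at $w\to\pm\infty$, one of the functions $\exp(\pm\int f\,dw)$ is normalizable. It describes a mode bound to the interface with mass $|c|$.

\subsection{Holomorphic and ${\cal N}=(2,2)$ models}

Consider case B. For $X\in\cD$ and $y\perp U$, \eqref{Xform} shows that $\iota_yX$ lies in every $\Pi_\omega$, so it vanishes. Hence $\cD\subset\Lambda^2U$. If $\dim U=3$, a nonzero $X$ has a one-dimensional kernel in $U$, and $X(\xi,\eta)=0$ puts this kernel in every $\Pi_\omega$. So we may take $U=\spn{1234}$ and write
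\begin{align}
M=M_U(x)+e_5\wedge y_5+e_6\wedge y_6+c\,e_{56},
\end{align}
where $M_U\in\Lambda^2U$, and $y_5,y_6\in U$ and $c$ are constant.

The components of \eqref{E1}--\eqref{E4} that involve $e_5$ or $e_6$ contain no derivatives. They say that $Q_{56}=0$ and that $P$ and $Q$ have no components in $U\wedge\spn{56}$. The same is then true of the $U\wedge\spn{56}$ components of $\nu$ and $H$. Evaluating $H$, we obtain
\begin{align}\label{Bcon}
M_U\wedge y_5=M_U\wedge y_6=0,\qquad \nu_{56}=-H_{56},\qquad H_U=2*_4(cM_U-y_5\wedge y_6).
\end{align}

For $X\in\Lambda^2U$ let $X^\pm$ be the self-dual and anti-self-dual parts, and let $\hat X$ be the map $\xi\mapsto\iota_\xi X$. The maps $\hat X^+$ commute with the maps $\hat Y^-$, and $\{\hat X^\pm,\hat Y^\pm\}=-\frac12X^\pm_{IJ}Y^\pm_{IJ}$. Four-dimensional duality turns $X\wedge\xi$ into $\iota_\xi(*_4X)$, up to an overall sign. Sums and differences of the remaining components of \eqref{E1}--\eqref{E4} therefore give
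\begin{align}\label{pm}
\big(\gamma^\mu\partial_\mu\hat M^\pm-\hat H^\pm+\hat\nu^\mp\big)\,\omega=0 ,
\end{align}
where $M^\pm$, $H^\pm$ and $\nu^\pm$ refer to the components in $\Lambda^2U$. Similarly, \eqref{key} gives $X^+(\xi,\eta)=0$ for $X\in\cD$. An $SO(6)$ rotation can reverse the orientation of $U$, so we may assume that the self-dual projection $\cD^+$ of $\cD$ is nonzero.

\subsubsection{Holomorphic models from $\dim\cD^+\geq2$}

We can choose the basis so that $\cD^+$ contains the real and imaginary parts of
\begin{align}
\Omega=(e_1+ie_2)\wedge(e_3+ie_4).
\end{align}
We identify $U$ with $\CC^2$ through the complex structure $\cI=\hat e_{12}+\hat e_{34}$. Then $\Omega(\xi,\eta)=0$ says that $\omega$ has complex rank at most one. A common right factor would put all $\xi,\eta$ in one real two-plane, contrary to (ii). By (iii), we have $\eta=\tau\xi$ with a fixed $\tau\in\CC\cup\{\infty\}$, which is not real or infinite because $\cS$ is not chiral. A Lorentz transformation sets $\tau=\pm i$, and an $SO(4)$ rotation fixes the sign. Thus $\eta=\cI\xi$, and \eqref{pm} becomes
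\begin{align}\label{ops}
\big(\hat M^{\pm\prime}-\hat H^\pm+\hat\nu^\mp+\partial_u\hat M^\pm\,\cI\big)\xi=0,\qquad
\big(\hat M^{\pm\prime}+\hat H^\pm-\hat\nu^\mp+\partial_v\hat M^\pm\,\cI\big)\eta=0 .
\end{align}

Since $n\ge3$, each of these four operators on $\R^4$ has rank at most one, so its symmetric part has rank at most two. The symmetric part of $\hat X^+\cI$ is a multiple of the identity, while $\hat X^-\cI$ is symmetric and is either zero or invertible. Hence all the symmetric parts vanish. An antisymmetric matrix of rank at most one is zero, so the four operators vanish and $n=4$.

Separating the self-dual and anti-self-dual parts of the operators gives $\nu^\pm=0$, $\partial_\mu M^-=0$ and $H^-=0$. It also shows that $\partial_\mu M^+$ and $H^+$ are orthogonal to $e_{12}+e_{34}$. A nonzero self-dual form is nondegenerate, so the derivative of the first condition in \eqref{Bcon} gives $y_5=y_6=0$.

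It follows that $M_U={\rm Re}(\phi\,\Omega)+M_0$, where $\phi(x)$ is a complex function and $M_0$ is a constant form of type $(1,1)$. The conditions on $H_U=2c*_4M_U$ reduce to $cM_0=0$. Right multiplication by $\cI$ acts as $\phi\to i\phi$, so the rest of \eqref{ops} reads
\begin{align}
\phi'-2c\phi+i\partial_u\phi=0,\qquad\phi'+2c\phi+i\partial_v\phi=0 .
\end{align}
These are equivalent to $(\partial_1+i\partial_2)\phi=0$ and $\partial_t\phi=2ic\phi$. We arrive at
\begin{align}\label{hol}
M={\rm Re}\big[e^{2ict}h(w_1+iw_2)\,\Omega\big]+c\,e_{56}+M_0,\qquad cM_0=0,\qquad\nu=-H_{56}\,e_{56},
\end{align}
with $h$ holomorphic and $M_0\in{\rm span}(e_{12},\,e_{34},\,e_{13}+e_{24},\,e_{14}-e_{23})$. The supercharges are $\chi_+\xi+\chi_-\cI\xi$ for all $\xi\in U$. This extends the holomorphic couplings of \cite{AR} to four supercharges. For constant $h$ and $c\neq0$, the mass is homogeneous in space and periodic in time.

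\subsubsection{${\cal N}=(2,2)$ models from $\dim\cD^+=1$}

Now $M^+=f(x)E^++{\rm const}$, with a fixed self-dual form normalized by $(\hat E^+)^2=-1$. At a given point, the matrix $\gamma^\mu\partial_\mu f\,\hat E^+-\hat H^+$ commutes with $\hat\nu^-$. Applying it twice and using \eqref{pm}, we find
\begin{align}\label{square}
\Big[-(\partial f)^2+(\hat H^+)^2-(\hat\nu^-)^2-\{\hat E^+,\hat H^+\}\,\gamma^\mu\partial_\mu f\Big]\omega=0 .
\end{align}
Every factor here except $\gamma^\mu\partial_\mu f$ is a number. A nonzero traceless $2\times2$ matrix cannot act as a number on a timelike $\omega$. Hence $H^+\perp E^+$ on the open set where $df\neq0$.

By \eqref{Bcon}, this orthogonality requires $c=0$. It also requires $y_5\wedge y_6=0$. Otherwise $M_U\propto y_5\wedge y_6$, and $H^+$ would be a nonzero multiple of $E^+$. So $H_U=0$, and \eqref{square} gives $(\partial f)^2=-(\hat\nu^-)^2\geq0$.

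Take a point where $df\ne0$. There $\nu^-\neq0$, since \eqref{pm} would otherwise give $\gamma^\mu\partial_\mu f\,\omega=0$ for timelike $\omega$. So $df$ is spacelike, and we choose the frame in which it points along $dw$ at that point. Then \eqref{pm} puts $\xi$ and $\eta$ in the two eigenspaces of the symmetric traceless matrix $\hat E^+\hat\nu^-$, whose square is a positive number. These eigenspaces are orthogonal planes, which we take to be $\spn{12}$ and $\spn{34}$.

Since $n\ge3$, $\cS$ meets both $\chi_+\spn{12}$ and $\chi_-\spn{34}$, so $\partial_uM=\partial_vM=0$. The equations for $\xi$ and $\eta$ then decouple, and $\cS$ is the sum of its two chiral parts. A one-dimensional part would give a vector common to all $\Pi_\omega$, so $\cS=\chi_+\spn{12}\oplus\chi_-\spn{34}$. Equations \eqref{E2} and \eqref{E4} now give
\begin{align}
M'=f_1'e_{12}+f_2'e_{34},\qquad Q=-f_1'e_{12}+f_2'e_{34}.
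\end{align}
Equations \eqref{E1} and \eqref{E3} hold because $H\propto e_{56}$.

Suppose that $y_5$ or $y_6$ is nonzero, and call it $y$. Then \eqref{Bcon} and $y_5\wedge y_6=0$ make $M$ decomposable, and $M'\wedge y=0$ makes one of $f_1,f_2$ constant. This is the model \eqref{42}, which is not in case B. So $y_5=y_6=0$. The constant part of $M$ in $\spn{12}\wedge\spn{34}$ can be diagonalized by $SO(2)\times SO(2)$, and we obtain
\begin{align}\label{22}
M=f_1(w)e_{12}+f_2(w)e_{34}+c_1e_{13}+c_2e_{24},\qquad\nu=-f_1'e_{12}+f_2'e_{34}-H .
\end{align}
The four-supercharge model of \cite{KKKK} is the case $c_1=c_2=0$.

\subsection{${\cal N}=(3,1)$, ${\cal N}=(2,1)$ and rotating models}

Consider case C, with common vector $e_4$. The projection of any $\omega\in\cS$ orthogonal to $e_4$ has rank at most one. A common right factor is excluded by (ii), so in a suitable frame
\begin{align}\label{C}
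\cS=\chi_+V\oplus\R\,(\chi_+\xi_0+\chi_-e_4),\qquad\dim V=n-1\ge2 .
\end{align}
We can shift $\xi_0$ by elements of $V$. The null rotation $\chi_-\to\chi_-+\lambda\chi_+$ shifts it by multiples of $e_4$, so we take $\xi_0\perp e_4$. By \eqref{C}, any solution that has a supercharge $\chi_-\eta$ with $\eta$ not parallel to $e_4$ belongs to another case, and we discard it here.

The elements of $\chi_+V$ imply $\partial_vM=0$. With $G\equiv M'-Q$, the remaining equations are
\begin{align}
G\wedge\xi&=0,&\iota_\xi(2M'-2H-G)&=0\qquad(\xi\in V),\label{C1}\\
G\wedge\xi_0+\partial_uM\wedge e_4&=0,&\iota_{\xi_0}(2M'-2H-G)+\iota_4\partial_uM&=0,\label{C2}\\
(2M'-G)\wedge e_4&=0,&\iota_4(2H+G)&=0 .\label{C3}
\end{align}
We write $M=e_4\wedge\bfm+\tilde M$, where $\bfm$ and $\tilde M$ have no components along $e_4$. Then $\iota_4H$ is the five-dimensional dual of $\tilde M\wedge\tilde M$, up to a sign. We further split $\bfm=\ba+\bb$ with $\ba\in\spn{123}$ and $\bb\in\spn{56}$.

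\subsubsection{Models with $G\equiv0$}

In this case $\nu=M'-H$. By \eqref{C2} and \eqref{C3}, $\tilde M$ is constant and decomposable, so we may take $\tilde M=c\,e_{56}$. Then $H=-2c*_3\ba$ and $\iota_\xi H=-2c\,\ba\times\xi$, where $*_3$ and $\times$ act on the $\spn{123}$ components. The conditions that are left are
\begin{align}
\xi\cdot\bfm'&=0,&\xi_4\,\bfm'&=-2c\,\ba\times\xi\qquad(\xi\in V),\label{G1}\\
\xi_0\cdot\bfm'&=0,&\partial_u\bfm&=-4c\,\ba\times\xi_0 .\label{G2}
\end{align}
There are three possibilities.

\paragraph{(a) $c\,\ba\equiv0$.}
Here $H=0$ and $\bfm=\bfm(w)$. The space $V$ is the orthogonal complement of $e_4$ and the values of $\bfm'$. It contains $\xi_0$, which can be dropped. The values of $\bfm'$ span a space of dimension $d=5-\dim V\le3$. If $d=1$, the direction $\eta$ of $\bfm'$ gives a further supercharge $\chi_-\eta$, and we discard this solution. If $d=2$, we obtain
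\begin{align}\label{31}
M=e_4\wedge\bb(w)+c\,e_{56}\quad{\rm or}\quad M=e_4\wedge\bb(w)+c\,e_{14},\qquad\cS=\chi_+\spn{123}\oplus\R\chi_-e_4 ,
\end{align}
where the second form arises from $\tilde M=0$ after a rotation. These are ${\cal N}=(3,1)$ models with two arbitrary functions. If $d=3$, then $\tilde M=0$, and a rotation gives \eqref{21} below with $f=0$.

\paragraph{(b) $c\,\ba\not\equiv0$, and $V$ contains a vector $e_4+j$ with $j\perp e_4$.}
Now $\bfm'=-2c\,\ba\times j$. Together with \eqref{G2}, this shows that $\bb$ and $|\ba|$ are constant. As $M$ is not constant, $\ba$ takes non-parallel values. Then \eqref{G1} gives $V\cap e_4^\perp=\spn{56}$, and we may take $j,\xi_0\in\spn{123}$.

The condition $\partial_u\partial_w\ba=\partial_w\partial_u\ba$ reads $\ba\times(\xi_0\times j)=0$, so $\xi_0\times j=0$. We can therefore put $j=\alpha e_3$ and $\xi_0=\beta e_3$. The vector $\ba$ rotates about $e_3$, and
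\begin{align}\label{rot}
M=c\,e_{56}+e_4\wedge\big({\rm Re}\,\varphi\;e_1+{\rm Im}\,\varphi\;e_2+y\big),\qquad y\in\spn{356}\ {\rm constant},
\end{align}
with $\varphi=\rho\,e^{2ic(\alpha w+2\beta u)}$ and constant $\rho$. If $\alpha\ne0$, a null rotation removes the $u$ dependence. We obtain the helical models
\begin{align}
\varphi&=\rho\,e^{i\kappa w}:&\cS&=\chi_+{\rm span}(e_5,e_6,\kappa e_3+2ce_4)\oplus\R\chi_-e_4,\nn\\
\varphi&=\rho\,e^{i\kappa u}:&\cS&=\chi_+\spn{456}\oplus\R(\kappa\chi_+e_3+4c\chi_-e_4).\label{helix}
\end{align}

\paragraph{(c) $c\,\ba\not\equiv0$ and $V\perp e_4$.}
Here $\ba\times\xi=0$ for all $\xi\in V$. Suppose that $V\neq\spn{56}$. Then some $\xi\in V$ has a nonzero $\spn{123}$ component, say along $e_3$. It follows that $\ba\parallel e_3$, $V\subset\spn{356}$ and $H\propto e_{12}$. In \eqref{G2}, $\partial_u\bfm$ lies in $\spn{356}$ and $\ba\times\xi_0$ lies in $\spn{12}$, so both vanish. The vector $\bfm'\in\spn{356}$ is orthogonal to $V$ and so has a fixed direction $\eta$. Then $\chi_-\eta$ is a supercharge, and we discard this solution.

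Thus $V=\spn{56}$, $\bb$ is constant, and we may take $\xi_0=\beta e_3$. For $\beta=0$ the vector $\ba(w)$ is arbitrary, and we obtain \eqref{21} below with constant $f$. For $\beta\neq0$, \eqref{G2} gives \eqref{rot} with $\kappa=4c\beta$ and
\begin{align}\label{wave}
\varphi=\varphi_0(w)\,e^{i\kappa u},\qquad\cS=\chi_+\spn{56}\oplus\R(\kappa\chi_+e_3+4c\chi_-e_4).
\end{align}
This is a null wave with an arbitrary complex profile $\varphi_0(w)$.

\subsubsection{Models with $G\not\equiv0$}

By \eqref{C1}, $\dim V=2$ and $G$ is proportional to the area form of $V$. Equation \eqref{C2} implies $G\wedge\xi_0\wedge e_4=0$. So $V$, $\xi_0$ and $e_4$ span at most three dimensions, and exactly three by (ii). We can take
\begin{align}
V={\rm span}(e_5,\ \sin\theta\,e_6+\cos\theta\,e_4),\qquad\xi_0=\beta e_6,\qquad G=g(x)\,e_5\wedge(\sin\theta\,e_6+\cos\theta\,e_4),
\end{align}
with $(\sin\theta,\beta)\ne(0,0)$. The three-form equations in \eqref{C2} and \eqref{C3} give $\partial_u\tilde M=g\beta\cos\theta\,e_{56}$ and $2\tilde M'=g\sin\theta\,e_{56}$. Hence
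\begin{align}
\tilde M&=f\,e_{56}+Z+e_5\wedge y_5+e_6\wedge y_6,\nn\\
\tilde M\wedge\tilde M&=2e_{56}\wedge(fZ-y_5\wedge y_6)+2Z\wedge(e_5\wedge y_5+e_6\wedge y_6),
\end{align}
where $f$ is not constant, while $Z\in\Lambda^2\spn{123}$ and $y_5,y_6\in\spn{123}$ are constant.

The second equation of \eqref{C3} is $2\iota_4H=g\cos\theta\,e_5$. Its $\spn{123}$ components require $fZ=y_5\wedge y_6$, so $Z=0$ and $y_5\wedge y_6=0$. Then $\iota_4H=0$, and hence $\cos\theta=0$. Thus $V=\spn{56}$, $\xi_0$ can be dropped, and \eqref{C2} gives $\partial_uM=0$.

Since $2M'-G=2e_4\wedge\bfm'$, \eqref{C1} now says that $\bb'=0$ and $\iota_5H=\iota_6H=0$. The last two conditions are $\ba\wedge y_6=\ba\wedge y_5=0$. If $y_5$ or $y_6$ is nonzero, then $y_5$, $y_6$ and $\ba$ are all parallel to one vector, say $e_3$. In that case $H\propto e_{12}$ and $\chi_-e_3$ is a supercharge, so we discard this solution. With $y_5=y_6=0$ and $\bb=c\,e_5$, we find
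\begin{align}\label{21}
M=f(w)e_{56}+e_4\wedge\ba(w)+c\,e_{45},\qquad\nu=-f'e_{56}+e_4\wedge\ba'-H,
\end{align}
and $\cS=\chi_+\spn{56}\oplus\R\chi_-e_4$. This is an ${\cal N}=(2,1)$ model with four arbitrary functions.

\subsection{The list of models}

The chiral case and cases A, B and C exhaust all possibilities. Conversely, direct substitution shows that every member of each family solves \eqref{E1}--\eqref{E4} for the supercharges given with that family. We have proved the following.

\medskip
\noindent{\bf Classification.} {\it A model with non-constant $M$ has at least three supercharges if and only if, up to a Lorentz transformation and an $SU(4)$ rotation, $\bar\mu=|M|^2+\nu$ with $(M,\nu)$ in Table \ref{tab}. Its number of supercharges is the largest $n$ among the families to which it belongs. In particular, $n\le6$ and $n\neq5$.}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
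\begin{tabular}{c|l|l|l}
$n$&family&$M$&$\nu$\\\hline
6&$(4,2)$&$f(w)e_{56}+c\,e_{45}$&$M'$\\
6&$(6,0)$&$M(w,u)$ with $M'=H$&$0$\\\hline
4&$(4,0)$&$M(w,u)$ with $M'-H\propto e_{56}$&$M'-H$\\
4&$(3,1)$&$e_4\wedge\bb(w)+c\,e_{56}$ or $e_4\wedge\bb(w)+c\,e_{14}$&$M'$\\
4&$(2,2)$&$f_1(w)e_{12}+f_2(w)e_{34}+c_1e_{13}+c_2e_{24}$&$f_2'e_{34}-f_1'e_{12}-H$\\
4&helical&\eqref{rot} with $\varphi=\rho e^{i\kappa w}$ or $\rho e^{i\kappa u}$&$M'-H$\\
4&holomorphic&\eqref{hol}&$-H_{56}e_{56}$\\\hline
3&$(3,0)$&$M(w,u)$ with $M'-H\in\Lambda^2\spn{456}$&$M'-H$\\
3&$(2,1)$&$f(w)e_{56}+e_4\wedge\ba(w)+c\,e_{45}$&$e_4\wedge\ba'-f'e_{56}-H$\\
3&wave&\eqref{rot} with $\varphi=\varphi_0(w)e^{i\kappa u}$&$M'-H$
\end{tabular}
\caption{The non-constant masses with $n\ge3$. Here $H=*(M\wedge M)$, $\ba\in\spn{123}$ and $\bb\in\spn{56}$. In the helical and wave families $c\ne0$.}\label{tab}
\end{table}

As an application, consider the mass matrix of \cite{KK}, $M=m(x)\,{\rm diag}(1,1,-1,-1)$, with an unrestricted non-constant function $m$. It has a supersymmetric completion if and only if $m$ is invariant under a null or a timelike translation. Necessity follows from section 2.2, because \eqref{tl1} forces $M_\perp=0$ and hence $L=0$ in the timelike case. For sufficiency, any $m(w,u)$ belongs to the $(4,0)$ family, with $\bar\mu=m^2+m'\,{\rm diag}(1,1,-1,-1)$. This is the ABJM counterpart of the real mass found in \cite{AR}. Any static $m(w_1,w_2)$, rotated to $M=m\,e_{13}$, solves \eqref{tl2} with $\nu=-\partial_1m\,e_{13}-\partial_2m\,e_{23}$.

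\section{Conclusion}

We reduced the supersymmetry of the ABJM theory with a general spacetime-dependent mass matrix to the equations \eqref{E1}--\eqref{E4} and found all non-constant solutions with at least three supercharges. The six supercharges of \cite{KK} are the maximum for the whole class of deformations. The half-BPS models that are smooth on all of spacetime are exactly \eqref{42} and \eqref{lightcone}. They enlarge the two models of \cite{KK} by one constant mass and by eight arbitrary functions, respectively. All other half-BPS models solve the Euler top equations and are singular at finite $w$. Among models with at least three supercharges, only the holomorphic family can fail to have a null translation symmetry.

Models with exactly two supercharges are contained in the general solutions of section 2.2, but we have not listed them separately. We have also not counted superconformal charges, which appear for special profiles \cite{Dulac,HSK}, or the additional supercharges at $k=1,2$. Superconformal charges and background R-symmetry gauge fields could be included by coupling to off-shell ${\cal N}=6$ conformal supergravity \cite{NT}, in the manner of \cite{FS}.

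The gravity duals in \cite{GR,AGRR,HSK} preserve $SO(4)\times SO(4)$, whereas the generic members of our families break this symmetry. Natural next targets are the duals of \eqref{42} with $c\ne0$ and of the helical models, together with the supersymmetric vacua of these theories.

\appendix
\section{$SO(6)$ Form of the Mass Matrices}\label{app}

The supersymmetry parameter is $\omega_{AB}=\epsilon_I(\Gamma^I)_{AB}$, with six real spinors $\epsilon_I$ and antisymmetric matrices obeying $\Gamma^I\Gamma^{J\dagger}+\Gamma^J\Gamma^{I\dagger}=2\delta^{IJ}$. We use the representation of \cite{KK},
\begin{align}
\Gamma^1&=\sigma^2\otimes\mathbb{I}_2,&\Gamma^2&=-i\sigma^2\otimes\sigma^3,&\Gamma^3&=i\sigma^2\otimes\sigma^1,\nn\\
\Gamma^4&=-\sigma^1\otimes\sigma^2,&\Gamma^5&=\sigma^3\otimes\sigma^2,&\Gamma^6&=-i\mathbb{I}_2\otimes\sigma^2 .
\end{align}
The matrices $\Sigma^{IJ}=i\Gamma^I\Gamma^{J\dagger}$ with $I<J$ form a basis of the traceless Hermitian matrices. We identify $\Sigma^{IJ}$ with $e_{IJ}$. In particular,
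\begin{align}
\Sigma^{12}=-\mathbb{I}_2\otimes\sigma^3,\qquad\Sigma^{34}=\sigma^3\otimes\sigma^3,\qquad\Sigma^{56}=-\sigma^3\otimes\mathbb{I}_2 .
\end{align}
These three matrices square to one, and the product of any two is the third. This proves \eqref{H} for $M=m_1e_{12}+m_2e_{34}+m_3e_{56}$, with $*e_{1234}=e_{56}$. The general case follows by $SO(6)$ covariance.

For distinct $I,J,K$, the matrix $\Gamma^{IJK}=\Gamma^I\Gamma^{J\dagger}\Gamma^K$ is symmetric, and the Clifford relation gives
\begin{align}
\Sigma^{IJ}\Gamma^K=i\Gamma^{IJK},\qquad\Sigma^{IJ}\Gamma^J=i\Gamma^I\quad(\text{no sum}).
\end{align}
We associate $\Gamma^I$ with $e_I$ and $\Gamma^{IJK}$ with $e_I\wedge e_J\wedge e_K$. Since $\Gamma^KX^T=-(X\Gamma^K)^T$, the matrix products of a two-form $X$ and a vector $\xi$ are
\begin{align}\label{act}
X\xi=-i\,\iota_\xi X+i\,X\wedge\xi,\qquad\xi X^T=-i\,\iota_\xi X-i\,X\wedge\xi .
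\end{align}
The $\Gamma^I$ are a complex basis of the antisymmetric matrices. The twenty symmetric matrices $i\Gamma^{IJK}$ are independent over $\R$, because $\Lambda^3\R^6$ is an irreducible real representation of $SO(6)$. The coefficients of $\Gamma^I$, $i\Gamma^I$ and $i\Gamma^{IJK}$ in \eqref{master} therefore vanish separately. The first set gives $\bar\mu_0=|M|^2$, the second gives \eqref{E1} and \eqref{E3}, and the third gives \eqref{E2} and \eqref{E4}.

\end{document}
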